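\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Global well-posedness and scattering for the energy-critical, defocusing Hartree equation with large data of infinite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miao, Xu and Zhao proved that finite energy solutions of the defocusing energy-critical Hartree equation in $\R^{1+n}$, $n\ge5$, obey a global $L^6_tL_x^{6n/(3n-8)}$ bound. We prove such a bound for arbitrarily large, non-radial data in the Besov space $\dot B^1_{2,6}$, and show that the index $6$ is optimal. Global well-posedness and scattering hold in $\dot B^1_{2,q}$ for all $2\le q\le 2n-2$. For data of finite energy $E$ the bound is $\exp(C(1+E)^{\frac{n-1}{n-2}})$. The main new ingredient is an interaction Morawetz estimate for the difference of two solutions, which limits the number of dyadic scales that a given amount of energy can cross.
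\end{abstract}

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{eq}
iu_t+\Delta u=F(u):=(V*|u|^2)u,\qquad u(0)=u_0,
\end{equation}
on $\R\times\R^n$, where $n\ge5$ and $V(x)=|x|^{-4}$. Both the equation and its conserved energy
\[
E(u)=\frac12\int|\nabla u|^2dx+\frac14\int (V*|u|^2)|u|^2dx
\]
are invariant under the scaling $u\mapsto\lambda^{\frac{n-2}2}u(\lambda^2t,\lambda x)$.

Miao, Xu and Zhao proved, first for radial data \cite{MXZr} and then in general \cite{MXZ}, that every $u_0\in\dot H^1$ generates a global scattering solution with
\begin{equation}\label{mxz}
\|u\|_{L^6_tL_x^{\frac{6n}{3n-8}}(\R\times\R^n)}\le C(E(u_0)).
\end{equation}
Their proof uses the induction on energy of Bourgain \cite{B99} and of Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT08}. A concentration compactness approach is due to Li, Miao and Zhang \cite{LMZ}. Neither work gives an explicit $C(E)$. For the energy-critical equation with a power nonlinearity, induction on energy leads to tower-type bounds, which Tao \cite{T05} improved to $C\exp(CE^C)$ for radial data.

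For free solutions, finite energy is not needed to make the norm in \eqref{mxz} finite. The natural spaces here are the critical Besov spaces
\[
\|u_0\|_{\dot B^1_{2,q}}=\Big(\sum_{N\in2^{\mathbb Z}}\big(N\|P_Nu_0\|_2\big)^q\Big)^{1/q},\qquad 2\le q<\infty,
\]
which increase with $q$ and start from $\dot B^1_{2,2}=\dot H^1$. For example, $|x|^{-\frac{n-2}2}(1+\log^2|x|)^{-\alpha/2}$ lies in $\dot B^1_{2,q}$ if $\alpha q>1$. If $\alpha\le\frac12$, its energy diverges both at the origin and at infinity.

The small data theory in such spaces goes back to Planchon \cite{P} for power nonlinearities; see also \cite{MZZ}, and \cite{G} for the wave equation. Outside the energy space, large data scattering for \eqref{eq} is known for randomized data, by Tao and Zhao \cite{TZ} for $n=5$ and by Feng, Ye and Yang \cite{FYY} for randomizations of radial functions when $n\ge7$. For the quintic equation in $\R^3$, a special class of large rough data is treated in \cite{BSW}.

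No conservation law controls the $\dot B^1_{2,q}$ norm when $q>2$, and large data are not a perturbation of \eqref{mxz}. If one splits $u_0$ into a part of energy $A$ and a remainder, the remainder is in general no smaller than a negative power of $A$. Stability theory needs it to be exponentially small in a power of $C(A)$.

We count scales instead. We show that energy $A$ can carry nonlinear behaviour across at most $O(A^\theta)$ dyadic scales, where
\[
\theta=\frac{n-1}{n-2}.
\]
On the other hand, $D$ dyadic scales of $u_0$ contain energy $O(D^{1-2/q})$. If $\theta(1-2/q)<1$, this is too little to cross them when $D$ is large.

Let $\cL=i\partial_t+\Delta$ and $u_N=P_Nu$. For a time interval $I$, put
\[
\|u\|_{X(I)}=\|u\|_{L^\infty_tL^2_x}+\|\cL u\|_{L^1_tL^2_x},\qquad
\|u\|_{X^q(I)}=\Big(\sum_N\big(N\|u_N\|_{X(I)}\big)^q\Big)^{1/q}.
\]
Then $X^q\subset C^0_t\dot B^1_{2,q}$, and $X^2$ controls the Strichartz norm $\dot S^1$ of \cite{MXZ}. Our main result is the following.

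\begin{theorem}\label{main}
Let $n\ge5$ and $2\le q\le2n-2$. For every $u_0\in\dot B^1_{2,q}$, problem \eqref{eq} has a unique global solution $u\in X^q(\R)$. Moreover:
\begin{enumerate}
\item[(i)] If $q<2n-2$, then with $\beta=\frac{(n-1)q(q+2)}{2n-2-q}$,
\[
\|u\|_{X^q(\R)}\le\exp\big(C(1+\|u_0\|_{\dot B^1_{2,q}})^\beta\big).
\]
If $q\le6$, the same bound holds for $\|u\|_{L^6_tL_x^{6n/(3n-8)}(\R\times\R^n)}$.
\item[(ii)] If $E(u_0)<\infty$, then
\[
\|u\|_{L^6_tL_x^{\frac{6n}{3n-8}}(\R\times\R^n)}+\|u\|_{X^2(\R)}\le\exp\big(C(1+E(u_0))^{\frac{n-1}{n-2}}\big).
\]
\end{enumerate}
The index $6$ is optimal. For every $6<q<\infty$ there are arbitrarily small data in $\dot B^1_{2,q}$ whose solution is not in $L^6_tL_x^{6n/(3n-8)}([0,T]\times\R^n)$ for any $T>0$.
\end{theorem}

\begin{corollary}\label{scat}
In the setting of Theorem \ref{main}, there are $u_\pm\in\dot B^1_{2,q}$ such that
\[
\|u(t)-e^{it\Delta}u_\pm\|_{\dot B^1_{2,q}}\to0\quad\text{as }t\to\pm\infty.
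\]
The map $u_0\mapsto u\in X^q(\R)$ is locally Lipschitz, and the maps $u_0\mapsto u_\pm$ are homeomorphisms of $\dot B^1_{2,q}$.
\end{corollary}

\begin{remark}
Since $2n-2\ge8$, the range of $q$ for the norm in \eqref{mxz} is settled in every dimension. We have not been able to decide whether scattering holds for all $q<\infty$, or whether $C(E)$ can be a polynomial. The restriction $q\le2n-2$ comes from the factor $H$ in condition \eqref{key} below.
\end{remark}

We now fix notation. Constants $C$, $c$ and implicit constants depend only on $n$ and $q$. The letters $K,M,N$ denote dyadic numbers. The operator $P_{\le N}$ has symbol $\varphi(\xi/N)$, where $\varphi$ is smooth and radial, $0\le\varphi\le1$, $\varphi=1$ on $|\xi|\le1$ and $\varphi=0$ on $|\xi|\ge2$. Also $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We write
\[
\frac1{p(\sigma)}=\frac12-\frac\sigma n,\qquad
W_\phi=V*|\phi|^2,\qquad
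\cT(\phi_1,\phi_2,\phi_3)=\big(V*(\phi_1\bar\phi_2)\big)\phi_3,
\]
so that $p(4/3)=\frac{6n}{3n-8}$. The Duhamel operator is $\cD_\tau G(t)=-i\int_\tau^te^{i(t-s)\Delta}G(s)\,ds$. We regard $\dot B^1_{2,q}$ as a subspace of the Lorentz space $L^{p(1),\infty}$. On this space $\cT$ is bounded, with values in $L^{p(-1),\infty}$, which justifies expanding $F(u)$ into dyadic pieces.

Fix $\delta=\frac1{48n}$ and $d(M,N)=\min(M/N,N/M)$. The frequency envelope (cf.\ \cite{T01}) of a nonnegative sequence $c$ is
\[
c_N^*=\sup_Md(M,N)^\delta c_M .
\]
It satisfies $c^{**}=c^*$ and $\|c^*\|_{\ell^q}\lesssim\|c\|_{\ell^q}$.

Section 2 contains the perturbation theory. In Section 3 we reduce the global bounds to three propositions, which are proved in Sections 4, 5 and 6. Section 7 shows that the index $6$ is optimal.

\section{Strichartz estimates and perturbation theory in Besov spaces}

\begin{lemma}[Strichartz and bilinear estimates, \cite{KT,B98,KV}]\label{str}
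For $2\le a\le\infty$, $2/a\le\sigma\le n/2$ and $M\le N$,
\begin{gather*}
\|u_N\|_{L^a_tL_x^{p(\sigma)}}\lesssim N^{\sigma-\frac2a}\|u_N\|_X,\qquad
\|u_Mv_N\|_{L^2_{t,x}}\lesssim M^{\frac{n-1}2}N^{-\frac12}\|u_M\|_X\|v_N\|_X,\\
\|\cD_\tau G\|_{L^\infty_tL^2_x\cap L^2_tL_x^{p(1)}}\lesssim\|G\|_{L^2_tL_x^{p(-1)}}.
\end{gather*}
\end{lemma}

The first two estimates pass from free solutions to $X$ by Duhamel's formula and Minkowski's inequality.

We also need norms in which dispersed waves of large energy are small. Put
\[
\|\phi\|_\cY=\|W_\phi\|_\infty^{1/2},\qquad\|u\|_{Y(I)}=\|u\|_{L^2(I;\cY)}.
\]
These norms are translation invariant, so Littlewood--Paley operators are bounded on them. Define
\begin{gather*}
s_N(u)=N\|u_N\|_X,\qquad y_N(u)=\|u_N\|_Y,\qquad\zeta_N(u)=N\|P_NF(u)\|_{L^1_tL^2_x},\\
[u]_N=\sup_Md(M,N)^\delta s_M(u)^{1-\delta}y_M(u)^\delta .
\end{gather*}
When the interval matters we write $s_N(u;I)$, and so on.

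\begin{lemma}\label{Ylem}
For $i=1,2,3$ we have
\begin{gather}
\|\cT(\phi_1,\phi_2,\phi_3)\|_2\le\|\phi_i\|_2\prod_{j\ne i}\|\phi_j\|_\cY,\label{Y1}\\
\|u\|_Y\lesssim\|u\|_{X^2},\qquad y_N(u;I)\lesssim\min(1,N|I|^{1/2})\,s_N(u;I),\label{Y2}\\
\|e^{it\Delta}P_NF(\phi)\|_\cY\lesssim N^{-1}t^{-2}\|\nabla\phi\|_2^3,\label{Y3}\\
\|P_{\le N}u\|_{L^2_tL_x^{p(5/2)}}\lesssim N^{1/2}[u]_N.\label{Y4}
\end{gather}
In particular $[u]_N\lesssim s_N^*(u)$.
\end{lemma}

\begin{proof}
For \eqref{Y1}, use $|V*(\phi_1\bar\phi_2)|^2\le W_{\phi_1}W_{\phi_2}$ and $\int W_\phi|\psi|^2=\int W_\psi|\phi|^2$.

H\"older's inequality and Sobolev embedding in Lorentz spaces give
\[
\|\phi\|_\cY\lesssim\|\phi\|_{L^{p(2),2}}\lesssim\Big(\sum_N N^2\|\phi_N\|_{p(1)}^2\Big)^{1/2}.
\]
With Lemma \ref{str} and Bernstein's inequality, this yields \eqref{Y2}.

By real interpolation of the dispersive estimate, $\|e^{it\Delta}\psi\|_{L^{p(2),2}}\lesssim t^{-2}\|\psi\|_{p(-2)}$. By the Hardy--Littlewood--Sobolev inequality, $\|\nabla F(\phi)\|_{p(-2)}\lesssim\|\nabla\phi\|_2^3$. This proves \eqref{Y3}.

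Finally, Cauchy--Schwarz against a reproducing kernel gives $\|\phi_M\|_\infty\lesssim M^{\frac{n-4}2}\|\phi_M\|_\cY$. Interpolating with $L^2_tL_x^{p(1)}$, we get
\[
\|u_M\|_{L^2_tL_x^{p(5/2)}}\lesssim M^{1/2}s_M^{1-\frac3{n-2}}y_M^{\frac3{n-2}}\lesssim M^{1/2}s_M^{1-\delta}y_M^\delta .
\]
Summing over $M\le N$ gives \eqref{Y4}.
\end{proof}

\begin{lemma}[Trilinear estimate]\label{tri}
Write $\cT_{\mathbf N}=\cT(u^1_{N_1},u^2_{N_2},u^3_{N_3})$, and let $N_{\min}\le N_{\rm med}\le N_{\max}$ be the three frequencies in increasing order. For every $N$,
\begin{equation}\label{tri1}
\sum_{N_{\max}\ge N/16}N\|\cT_{\mathbf N}\|_{L^1_tL^2_x}
+\sum_{\substack{N_{\max}\ge N/16\\N_{\min}\le4N}}N_{\max}\|\cT_{\mathbf N}\|_{L^1_tL^2_x}
\lesssim\prod_{i=1}^3[u^i]_N.
\end{equation}
In particular, $N\|P_N\cT(u^1,u^2,u^3)\|_{L^1_tL^2_x}\lesssim\prod_i[u^i]_N$.
\end{lemma}

\begin{proof}
Let $\varrho=N_{\min}/N_{\max}$, $s_i=s_{N_i}(u^i)$, $y_i=y_{N_i}(u^i)$, and
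\[
\Xi=N_{\min}^{3/2}N_{\rm med}^{1/2}\prod_i\|u^i_{N_i}\|_X\le N_{\max}^{-1}s_1s_2s_3 .
\]
For dyadic $R$ we estimate the contribution of $V\mathbf 1_{R\le|x|<2R}$ in two ways.

First, put the factors of lowest, middle and highest frequency in $L^2_tL_x^{p(5/2)}$, $L^2_tL_x^{p(1)}$ and $L^\infty_tL^2_x$, and put the kernel in $L^{2n/7}$. The inequalities of Young and H\"older give the bound $(RN_{\rm med})^{-1/2}\Xi$.

Second, put the kernel in $L^1$ and use Minkowski's inequality. Put the middle factor in $L^2_tL^\infty_x$, and apply the bilinear estimate to translates of the other two. This gives
\[
R^{n-4}N_{\rm med}^{\frac{n-2}2}N_{\min}^{\frac{n-1}2}N_{\max}^{-\frac12}\prod_i\|u^i_{N_i}\|_X\le(RN_{\rm med})^{n-4}\varrho^{1/2}\,\Xi .
\]
Summing the smaller of the two bounds over $R$, we obtain
\[
N_{\max}\|\cT_{\mathbf N}\|_{L^1_tL^2_x}\lesssim\varrho^{\frac1{4n-14}}s_1s_2s_3\le\varrho^{12\delta}s_1s_2s_3 .
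\]

By \eqref{Y1} and \eqref{Y2}, the left side is also $\lesssim\varrho^{-1}(y_i/s_i)s_1s_2s_3$ for each $i$. The geometric mean of these four bounds, with weights $1-3\delta,\delta,\delta,\delta$, gives
\[
N_{\max}\|\cT_{\mathbf N}\|_{L^1_tL^2_x}\lesssim\varrho^{6\delta}\prod_is_i^{1-\delta}y_i^\delta\le\varrho^{6\delta}\prod_id(N_i,N)^{-\delta}[u^i]_N.
\]
In the first sum of \eqref{tri1} we have $d(N_i,N)\gtrsim\varrho N/N_{\max}$, and in the second $d(N_i,N)\gtrsim\varrho$. The remaining factors are $(N/N_{\max})^{1-3\delta}\varrho^{3\delta}$ and $\varrho^{3\delta}$, which are summable over the respective ranges.
\end{proof}

If $u\in X^q(I)$ with $q<\infty$, then $s_N(u)\to0$ as $N\to0$ and as $N\to\infty$. Also, each $y_N^2$ is an integral in time. Hence $I$ is a finite union of intervals on which $\sup_N[u]_N$ is as small as we wish. We call this the \emph{subdivision property}.

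\begin{lemma}[Perturbation lemma]\label{pert}
There is $\eta_0=\eta_0(n)>0$ such that the following holds for $2\le q<\infty$. Let $g=g^1+g^2+g^3$ with $g^j\in X^q(I)$. Let $\tau$ be a point of $I$ or an endpoint, possibly infinite. Then
\[
u=g+\cD_\tau F(u)
\]
has at most one solution in $X^q(I)$. If $\kappa_N:=\sum_j[g^j]_N\le\eta_0$ for all $N$, then a solution exists, and
\[
s_N(u-g)\le2\zeta_N(u)\lesssim\kappa_N^3 .
\]
\end{lemma}

\begin{proof}
We have $\kappa^*=\kappa\in\ell^q$. By Lemma \ref{tri}, the map $z\mapsto\cD_\tau F(g+z)$ is a contraction on $\{z:s_N(z)\le\kappa_N\text{ for all }N\}$, in the norm $\sup_Ns_N(z)/\kappa_N$. This gives existence and the estimate.

If $u$ and $u'$ are two solutions, subdivide $I$ so that $[u]_N$ and $[u']_N$ are small on each piece. Starting from $\tau$, Lemma \ref{tri} gives $\sup_Ns_N(u-u')\le\frac12\sup_Ns_N(u-u')$ on each piece in turn.
\end{proof}

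Taking $g=e^{it\Delta}u_0$ gives local well-posedness in $\dot B^1_{2,q}$. It also gives global solutions when $\sup_NN\|P_Nu_0\|_2$ is small. If $\|u\|_{X^q([0,T_*))}<\infty$, then $e^{-it\Delta}u(t)$ converges in $\dot B^1_{2,q}$ as $t\to T_*$, by dominated convergence. So $u$ extends beyond $T_*$ if $T_*<\infty$, and scatters if $T_*=\infty$.

\begin{lemma}\label{six}
$\|u\|_{L^6_tL_x^{p(4/3)}}\lesssim\|u\|_{X^6}$.
\end{lemma}

\begin{proof}
Let $\alpha_N(t)=\|u_N(t)\|_{p(4/3)}$. Then $\|\alpha_N\|_{L^a}\lesssim N^{\frac13-\frac2a}s_N$ for $2\le a\le\infty$. Hence
\begin{align*}
\int\Big(\sum_N\alpha_N\Big)^6dt&\lesssim\sum_{N_1\le\dots\le N_6}\|\alpha_{N_1}\|_{L^\infty}\|\alpha_{N_6}\|_{L^3}\prod_{j=2}^5\|\alpha_{N_j}\|_{L^6}\\
&\lesssim\sum_{N_1\le\dots\le N_6}\Big(\frac{N_1}{N_6}\Big)^{1/3}\prod_{j=1}^6s_{N_j}\lesssim\sum_Ns_N^6.\qedhere
\end{align*}
\end{proof}

\section{Overview of the proof of the global bounds}

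We use constants $\eta_0,\eta_1\gg\eta>0$ and a large constant $A_0=A_0(\eta)$, all determined by $n$. Implicit constants do not depend on $\eta$. For $A\ge A_0$, the letter $L$ denotes a quantity of the form
\[
L=\exp\big(C(n,\eta)A^\theta\big),
\]
which may increase from line to line.

\subsection{First stage: Morawetz estimate across a frequency gap}

The first proposition compares a large solution $u$ with a perturbative solution $v$ that nearly agrees with it below frequency $N$.

\begin{proposition}[Frequency gap implies Morawetz bound]\label{gap}
There is $\eta_1=\eta_1(n)>0$ with the following property. Let $J$ be a compact interval and $\tau\in J$. Let $u,v\in X^2(J)$ solve
\[
\cL u=F(u)+e,\qquad\cL v=F(v)+e',\qquad\nabla e,\nabla e'\in L^1_tL^2_x.
\]
Let $0<\nu\le\mu\le H$ and $\nu\le\eta_1$. Assume that
\begin{gather}
\|\nabla u\|_{L^\infty_tL^2_x}+\|\nabla v\|_{L^\infty_tL^2_x}\le H,\qquad\|v\|_Y\le\eta_1,\qquad[v]_N\le\nu,\notag\\
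N\|u(\tau)-v(\tau)\|_2+N\|e-e'\|_{L^1_tL^2_x}+s_N^*(v)\le\mu,\notag\\
\mu\nu^2H\min(1,\mu)^{n-5}\le\eta_1.\label{key}
\end{gather}
Then, on $J$,
\[
N\|u-v\|_{L^\infty_tL^2_x}\lesssim\mu,\qquad N^3\|W_{u-v}\|^2_{L^2_tL_x^{2n/5}}\lesssim\mu^3H.
\]
\end{proposition}

This is proved in Section 4. If $H=CA^{1/2}$, condition \eqref{key} holds for $\mu=\nu=C\mu_0$, where
\[
\mu_0=\eta A^{-\frac1{2(n-2)}}.
\]
A sequence with $\ell^2$ norm $O(A^{1/2})$ exceeds $\mu_0$ at only $O(\eta^{-2}A^\theta)$ places. This is the origin of the exponent $\theta$.

\subsection{Second stage: Spacetime bound and frequency confinement}

Frequency truncations of a solution of \eqref{eq} solve a forced equation, so we allow a forcing term.

\begin{definition}
Let $A\ge A_0$ and $I=[0,T]$. A near-solution of size $A$ is a function $u\in X^2(I)$ with
\[
\cL u=F(u)+e,\qquad\|\nabla u\|_{L^\infty_tL^2_x}+\|\nabla e\|_{L^1_tL^2_x}\le A^{1/2}.
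\]
Its linear part from time $\tau$ is $f^\tau=e^{i(t-\tau)\Delta}u(\tau)+\cD_\tau e$, and we write $f=f^0$.
\end{definition}

Thus $u=f^\tau+\cD_\tau F(u)$ and $\|f^\tau\|_{X^2(I)}\lesssim A^{1/2}$.

\begin{proposition}[Spacetime bound]\label{bound}
Every near-solution of size $A$ satisfies $\|u\|_{X^2(I)}\le L$.
\end{proposition}

\begin{proposition}[Frequency confinement]\label{conf}
Let $u$ be a near-solution of size $A$, and suppose that $s_N(f)\le2\eta$ for all $N\notin[N_-,N_+]$. Then, for all such $N$,
\[
\zeta_N(u;I)\le C\eta^3+L\min(N/N_-,N_+/N)^{\delta/2}.
\]
\end{proposition}

These are proved in Sections 5 and 6.

\subsection{Third stage: Almost conservation of energy}

The next lemma is in the spirit of the $I$-method \cite{CKSTT02}.

\begin{lemma}\label{flux}
Let $u\in X^q([0,T])$ solve \eqref{eq}, and let $\Pi=P_{\le K_+}-P_{\le K_-}$ with $K_-<K_+$. Then $e=\Pi F(u)-F(\Pi u)$ satisfies
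\begin{gather*}
\|\nabla e\|_{L^1_tL^2_x}\lesssim[u]_{K_-}^3+[u]_{K_+}^3,\\
\big|(1+E(\Pi u(t)))^{1/4}-(1+E(\Pi u_0))^{1/4}\big|\lesssim\|\nabla e\|_{L^1_tL^2_x}.
\end{gather*}
\end{lemma}

\begin{proof}
Expand $e$ into dyadic pieces and apply \eqref{tri1}.
\begin{itemize}
\item The terms with $N_{\max}>K_+/8$ have output frequency $O(K_+)$. They are bounded by the first sum with $N=K_+$.
\item The terms with $N_{\max}\le K_+/8$ and $N_{\min}\ge4K_-$ equal $-P_{\le K_-}\cT_{\mathbf N}$. They are bounded by the first sum with $N=K_-$.
\item The remaining terms vanish unless $N_{\max}\ge K_-/16$. They are bounded by the second sum with $N=K_-$.
\end{itemize}

Now $\tilde u=\Pi u$ solves $\cL\tilde u=F(\tilde u)+e$, so
\[
\Big|\frac d{dt}E(\tilde u)\Big|\le\|\nabla\tilde u\|_2\|\nabla e\|_2+\int W_{\tilde u}|\tilde u||e|.
\]
Since $V$ is positive definite, two applications of Cauchy--Schwarz bound the last integral by
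\[
\Big(\int W_{\tilde u}|\tilde u|^2\Big)^{3/4}\Big(\int W_e|e|^2\Big)^{1/4}\lesssim E(\tilde u)^{3/4}\|\nabla e\|_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, apart from optimality]
By the local theory and time reversal, it suffices to bound $\|u\|_{X^q([0,T])}$ independently of $T$. Lemma \ref{six} then gives the $L^6_tL_x^{p(4/3)}$ bounds.

If $q=2$, letting $K_-\to0$ and $K_+\to\infty$ in Lemma \ref{flux} shows that the energy is conserved. Proposition \ref{bound} with $A=\max(A_0,2E(u_0))$ gives (ii).

In general, put
\[
c_N=N\|P_Nu_0\|_2,\qquad B=1+\|c\|_{\ell^q},\qquad\Omega=\{N:c_N>\eta\}.
\]
Then $k:=\#\Omega\le(B/\eta)^q$. If $k=0$, Lemma \ref{pert} applies on $\R$, so assume $k\ge1$.

\emph{Choice of parameters.} Let $\mathcal E(j)$ be the sum of the $j$ largest numbers $c_N^2$. Then $\mathcal E(j)\le B^2j^{1-2/q}$, and $\mathcal E(j)=o(j^{1-2/q})$ as $j\to\infty$ if $q>2$. For an integer $D\ge2$, set
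\[
A=A_0+CB^2\mathcal E(5kD).
\]
We choose $D$ so that the quantity $L$ in Propositions \ref{bound} and \ref{conf} satisfies
\begin{equation}\label{D}
L\le\tfrac14\eta\,2^{\delta D/2}.
\end{equation}
It is enough that $A^\theta\le c(\eta)D$. If $q<2n-2$, then $\theta(1-2/q)<1$ and $A\le C(\eta)B^{q+2}D^{1-2/q}$, so we can take $D\le C(\eta)B^\beta$. If $q=2n-2$, then $A^\theta=o(D)$, so every large $D$ works.

Divide $\Omega$ into clusters by joining consecutive elements whose ratio is at most $2^{4D}$. Replace each cluster by the smallest interval $[N_-,N_+]$ containing it. Let $\rho(N)$ be the distance from $N$ to the union of these intervals, measured in the variable $\log_2N$. Put
\[
\kappa_N=\eta\max\big(1,2^{\delta(D-\rho(N))/2}\big),
\]
so that $\kappa^*=\kappa$ and $c_N\le\kappa_N$.

\emph{Bootstrap.} The quantity $\sup_Ns_N(u;[0,T])/\kappa_N$ is continuous in $T$ and is at most $1$ for $T=0$. We assume that it is at most $2$ and show that it is at most $\frac32$. The assumption gives $[u]_N\lesssim\kappa_N$.

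If $\rho(N)\ge D$, Lemma \ref{tri} gives
\begin{equation}\label{far}
s_N(u)\le c_N+C\eta^2s_N^*(u)\le\eta+C\eta^3\le\tfrac32\kappa_N.
\end{equation}

If $\rho(N)<D$, let $[N_-,N_+]$ be the nearest interval. Apply Lemma \ref{flux} with $K_\pm=2^{\pm2D}N_\pm$. Since $\rho(K_\pm)=2D$, we get $\|\nabla e\|_{L^1_tL^2_x}\lesssim\eta^3$. The function $\Pi u_0$ has at most $5kD$ dyadic pieces. By the Hardy--Littlewood--Sobolev inequality in Lorentz spaces,
\[
\int W_\phi|\phi|^2\lesssim\|\phi\|^2_{L^{p(1),\infty}}\|\phi\|^2_{L^{p(1),2}}\lesssim\|\phi\|^2_{\dot B^1_{2,q}}\|\nabla\phi\|_2^2.
\]
Hence $E(\Pi u_0)\lesssim B^2\mathcal E(5kD)$, and $\Pi u$ is a near-solution of size $A$. Its linear part obeys $s_M(f)\le c_M+C\eta^3$ for all $M$. Moreover $P_M\Pi u_0=0$ for every $M\in\Omega\setminus[N_-,N_+]$, so
\[
s_M(f)\le\eta+C\eta^3\le2\eta\qquad\text{for all }M\notin[N_-,N_+].
\]
Since $P_N\Pi u=u_N$, Propositions \ref{bound} and \ref{conf} together with \eqref{D} give
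\[
s_N(u)\le\eta+C\eta^3+L2^{-\delta\rho(N)/2}\le\tfrac32\kappa_N .
\]

Thus $s_N(u)\le2\kappa_N$ throughout the lifespan. There are at most $5kD$ frequencies with $\rho(N)<D$. For the others we use the first inequality in \eqref{far} and absorb the term $C\eta^2s^*_N(u)$ in $\ell^q$. This yields
\[
\|u\|_{X^q([0,T])}\lesssim B+kD\,2^{\delta D/2},
\]
which proves global existence and (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{scat}]
Scattering was noted after Lemma \ref{pert}. Subdivide $\R$ so that $\sup_N[u]_N$ is small on each piece. On each piece, Lemma \ref{tri} lets us solve $\cL z=F(u+z)-F(u)$ by contraction in a small ball of $X^q$. The data may be prescribed at any point or endpoint, including $\pm\infty$. Hence $u$ depends in a locally Lipschitz way on each of $u_0$, $u_+$ and $u_-$.

Given $u_+$, Lemma \ref{pert} with $\tau=+\infty$ produces a unique solution near $+\infty$, and Theorem \ref{main} extends it to $\R$. So $u_0\mapsto u_+$ is a bijection. The same holds for $u_-$.
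\end{proof}

\section{Frequency gap implies Morawetz bound}

\subsection{Interaction Morawetz: The forced equation}

We use the interaction Morawetz inequality of \cite{CKSTT04}, in the form of \cite[Proposition 6.1]{MXZ}. If $\cL w=\mathcal N$, then
\begin{multline*}
(n-1)(n-3)\cK+2\iiint|w(y)|^2\frac{x-y}{|x-y|}\cdot\{\mathcal N,w\}_p(x)\,dx\,dy\,dt\\
\le4\|w\|^3_{L^\infty_tL^2_x}\|\nabla w\|_{L^\infty_tL^2_x}
+4\iiint|{\rm Im}(\mathcal N\bar w)(y)|\,|\nabla w(x)|\,|w(x)|\,dx\,dy\,dt .
\end{multline*}
Here $\{\mathcal N,w\}_p={\rm Re}(\mathcal N\nabla\bar w-w\nabla\bar{\mathcal N})$, and
\begin{equation}\label{K}
\cK=\iiint\frac{|w(x)|^2|w(y)|^2}{|x-y|^3}\,dx\,dy\,dt\sim\big\||\nabla|^{\frac{n-5}2}W_w\big\|^2_{L^2_{t,x}}\gtrsim\|W_w\|^2_{L^2_tL_x^{2n/5}}.
\end{equation}

Suppose that $\mathcal N=(W_w+U)w+R$ with $U$ real. For real $\Phi$ we have $\{\Phi w,w\}_p=-|w|^2\nabla\Phi$. The contribution of $W_ww$ to the left side is nonnegative, by symmetrization \cite[Remark 6.1]{MXZ}.

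For $R$, write $\{R,w\}_p=2{\rm Re}(R\nabla\bar w)-\nabla{\rm Re}(R\bar w)$. Integration by parts and Hardy's inequality bound the corresponding $x$-integral by $C\|R\|_2\|\nabla w\|_2$. With $m=\|w\|_{L^\infty_tL^2_x}$, we obtain
\begin{equation}\label{mor}
\cK\lesssim m^2\Big(\|\nabla w\|_{L^\infty_tL^2_x}\big(m+\|R\|_{L^1_tL^2_x}\big)+\iint|w|^2|\nabla U|\,dx\,dt\Big).
\end{equation}
The mass identity gives
\begin{equation}\label{mass}
m\le\|w(\tau)\|_2+\|R\|_{L^1_tL^2_x}.
\end{equation}

The two facts quoted from \cite{MXZ} are stated for Schwartz functions. They extend by density to all $w$ with $w,\nabla w\in X(J)$, because every term is continuous in these norms by Lemmas \ref{str} and \ref{Ylem}. The function $w$ below is in this class. Indeed, for $u\in X^2(J)$ we have $\nabla F(u)\in L^1_tL^2_x$ by \eqref{Y1}. We also have $F(u)\in L^2_tL^2_x$, since
\begin{equation}\label{Wn}
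\|W_u\|_n^2\le\|W_u\|_\infty\|W_u\|_{n/2}\lesssim\|u\|_\cY^2\|\nabla u\|_2^2.
\end{equation}

\subsection{Interaction Morawetz: The corrector}

We now prove Proposition \ref{gap}. By scaling, $N=1$. Put $v_{lo}=P_{\le1}v$ and $v_{hi}=P_{>1}v$. By \eqref{Y4}, Bernstein's inequality and Lemma \ref{str},
\begin{equation}\label{vlo}
\|v_{lo}\|_{L^2_t(L_x^{p(5/2)}\cap L^\infty_x)}\lesssim\nu,\qquad
\|v_{hi}\|_X+\|v_{hi}\|_{L^4_tL_x^{p(3/4)}}\lesssim\mu.
\end{equation}

We shall choose a large constant $C_1$, then a small constant $c_1$, and then $\eta_1$. If $\mu\le c_1$, let $\Lambda$ be dyadic with $c_1/2<\Lambda\mu\le c_1$, and let $Q=P_{\le4\Lambda}$. Otherwise let $\Lambda=1$ and $Q=0$. In both cases $\Lambda\ge1$, and $\Lambda^{-1}$ is comparable to $\min(1,\mu)$, with constants depending on $c_1$.

Below frequency $\Lambda$, the potential generated by $u-v_{lo}$ is weak, but it may act for a long time. We therefore move its effect into the low frequency part. Define $\phi$, $h$ and $w$ by
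\[
\cL\phi=Q(W_wh),\qquad\phi(\tau)=0,\qquad h=v_{lo}+\phi,\qquad w=u-h.
\]
This is a locally Lipschitz ODE for $\phi$ in the space of $L^2$ functions with frequencies $|\xi|\le8\Lambda$. Its solution persists as long as $\|\phi\|_2$ stays bounded.

Work on a subinterval containing $\tau$ on which $\phi$ exists and $m\le C_1\mu$. We shall show that $\|\phi\|_{L^\infty_tL^2_x}\le\nu$ and $m\le C_1\mu/2$ there. By continuity, all the estimates then hold on $J$.

In this subsection only, $P_1$ stands for $P_{\le1}$, and $K,M\ge1$. We claim that
\begin{equation}\label{Z}
Z:=\sum_{M\ge1}M^{\frac{n-2}2}\|\phi_M\|_{L^\infty_tL^2_x\cap L^2_tL_x^{p(1)}}\le\nu.
\end{equation}
We may assume $Q\ne0$. Let $G_K=P_KW_w=(P_KV)*|w|^2$. Then
\[
\|G_K\|_b\lesssim m^2K^{4-n/b}
\]
for all $1\le b\le\infty$ if $K>1$, and for $b>n/4$ if $K=1$. Only $K\lesssim\Lambda$ contributes to $Q(W_wh)$.

By Lemma \ref{str}, a term $G_K\phi_M$ contributes to $Z$ at most $C\max(K,M)^{\frac{n-2}2}$ times its $L^2_tL_x^{p(-1)}$ norm. The same holds for $G_Kv_{lo}$ with $M=1$. There are three cases.
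\begin{itemize}
\item For $G_K\phi_M$ with $K\le M$, put $G_K$ in $L^{n/2}$. This gives $m^2K^2M^{\frac{n-2}2}\|\phi_M\|_{L^2_tL_x^{p(1)}}$.
\item For $G_K\phi_M$ with $K>M$, and for $G_Kv_{lo}$ with $K>1$, put $G_K$ in $L^{p(-1)}$. This gives $m^2K^2$ times the $L^2_tL^\infty_x$ norm of the other factor.
\item For $G_1v_{lo}$, put $G_1$ in $L^{2n/7}$ and $v_{lo}$ in $L^2_tL_x^{p(5/2)}$. This gives $m^2\nu$.
\end{itemize}
Summing, and using Bernstein's inequality, we get $Z\lesssim m^2\Lambda^2(\nu+Z)$. Since $m\Lambda\le C_1c_1$, this proves \eqref{Z} when $c_1$ is small.

From \eqref{vlo}, \eqref{Z} and Bernstein's inequality,
\begin{equation}\label{h}
\begin{gathered}
\|h\|_Y\lesssim\eta_1,\qquad\|\nabla w\|_{L^\infty_tL^2_x}\lesssim H,\\
\|h\|_{L^2_t(L_x^{p(5/2)}\cap L_x^\infty)}+\Lambda^{-1}\|\nabla h\|_{L^2_tL^\infty_x}
+\Lambda^{\frac{n-5}2}\|P_{>\Lambda}h\|_{L^2_tL_x^{p(5/2)}}\lesssim\nu .
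\end{gathered}
\end{equation}

\subsection{Interaction Morawetz: The error terms}

Expanding $F(h+w)$, we find $\cL w=(W_w+U)w+R$, where $U=2V*{\rm Re}(h\bar w)$ and
\begin{align*}
R={}&(1-Q)(W_wh)+(W_hw+Uh)+\big(F(h)-F(v_{lo})\big)\\
&+\big(F(v_{lo})-F(v)\big)+(\cL v_{hi}+e-e').
\end{align*}
We estimate these five terms in $L^1_tL^2_x$. Put $\gamma=\Lambda^{\frac{5-n}2}\le1$.

If $Q\ne0$, then $1-Q$ annihilates $P_{\le\Lambda}W_w\cdot P_{\le\Lambda}h$. So the first term is bounded by a constant times
\[
\|P_{>\Lambda}W_w\|_{L^2_{t,x}}\|h\|_{L^2_tL^\infty_x}+\|W_w\|_{L^2_tL_x^{2n/5}}\|P_{>\Lambda}h\|_{L^2_tL_x^{p(5/2)}}\lesssim\gamma\nu\cK^{1/2}.
\]
If $Q=0$, then $\gamma=1$ and the same bound follows directly from H\"older's inequality.

By \eqref{Y1}, the second term is $O(\eta_1^2m)$ and the third is $O(\nu)$. By \eqref{tri1}, the fourth is $O(\nu^3)$. The fifth is $O(\mu)$. Thus
\begin{equation}\label{R}
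\|w(\tau)\|_2+\|R\|_{L^1_tL^2_x}\le C_2\big(\mu+\eta_1^2m+\gamma\nu\cK^{1/2}\big),
\end{equation}
where $C_2$ is independent of $C_1$ and $c_1$. We fix $C_1=6C_2$, and then $c_1$.

To estimate $\nabla U$, write $V=V_1+V_2$ with $V_1(x)=\varphi(\Lambda x)V(x)$. Then $|\nabla V_2|\lesssim\Lambda V$ and $0\le V_1\lesssim\gamma|x|^{-\frac{n+3}2}$. The latter gives $\|V_1*|w|^2\|_{L^2_{t,x}}\lesssim\gamma\cK^{1/2}$. By \eqref{K} and \eqref{h},
\begin{align*}
\iint|w|^2|\nabla U|&\lesssim\Lambda\iint W_w|h||w|+\iint(V_1*|w|^2)\big(|h||\nabla w|+|\nabla h||w|\big)\\
&\lesssim\nu(\Lambda\mu+\gamma H)\cK^{1/2}.
\end{align*}
Insert this and \eqref{R} into \eqref{mor}. We get $\cK\lesssim\mu^3H+\mu^2\nu(\Lambda\mu+\gamma H)\cK^{1/2}$, and therefore
\[
\cK\lesssim\mu^3\big(H+\mu^3\Lambda^2\nu^2+\gamma^2\mu\nu^2H^2\big).
\]
By \eqref{key}, $\gamma^2\mu\nu^2H\lesssim\eta_1$. Also $\mu^3\Lambda^2\nu^2\lesssim\mu\le H$. For $\mu\le1$ this holds because $\Lambda\mu\le1$, and for $\mu>1$ because $\mu^2\nu^2\le\mu\nu^2H\le\eta_1$. Hence
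\[
\cK\lesssim\mu^3H,\qquad\gamma\nu\cK^{1/2}\lesssim\eta_1^{1/2}\mu.
\]
For small $\eta_1$, \eqref{mass} and \eqref{R} now give $m\le3C_2\mu=C_1\mu/2$. This closes the continuity argument.

Finally, $u-v=w+\phi-v_{hi}$, so $\|u-v\|_{L^\infty_tL^2_x}\lesssim\mu$. Since $\|W_\psi\|_{2n/5}\lesssim\|\psi\|^2_{p(3/4)}$, the estimates \eqref{K}, \eqref{vlo} and \eqref{Z} give
\[
\|W_{u-v}\|^2_{L^2_tL_x^{2n/5}}\lesssim\cK+\mu^4\lesssim\mu^3H.
\]
This proves Proposition \ref{gap}.

\section{Morawetz bound at one scale implies spacetime bound}

Let $u$ be a near-solution of size $A$. As in Tao's radial argument \cite{T05}, we treat the distant past by the dispersive estimate, and compare $u$ with its linear parts from both ends of $I$. The main task is to find one time at which the earlier nonlinear interaction has dispersed at \emph{all} high frequencies.

Fix a dyadic number $\lambda\sim A^{C_0}$. Call a quantity \emph{negligible} if it is $O(A^C\lambda^{-c})$, with $C$ and $c>0$ independent of $C_0$. Only finitely many such bounds occur. We take $C_0$ and $A_0$ so large that each of them is at most $A^{-2}\le\eta^3$.

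Put
\[
g^\tau=f^\tau-f=-i\int_0^\tau e^{i(t-s)\Delta}F(u(s))\,ds.
\]
Integrating \eqref{Y3} in $s$, and then taking the $L^2$ norm in $t$, gives
\begin{equation}\label{past}
y_M(g^\tau;[\tau+r,\infty))\lesssim A^{3/2}(M^2r)^{-1/2}\qquad(r>0).
\end{equation}
Splitting $g^\tau=g^{\tau-r}+(g^\tau-g^{\tau-r})$, we obtain, for $0<r\le\tau$,
\begin{equation}\label{near}
y_M(g^\tau;[\tau,\infty))\lesssim A^{3/2}(M^2r)^{-1/2}+\zeta_M(u;[\tau-r,\tau]).
\end{equation}

\begin{definition}
A pair $(J,N)$ is controlled if $J\subset I$ is a compact interval of length $\lambda^2N^{-2}$ and, for some $v\in X^2(J)$,
\[
\int_J\big(\|W_v\|_n^2+N^3\|W_{u-v}\|^2_{2n/5}\big)dt\le A^3.
\]
\end{definition}

By \eqref{Wn}, this inequality holds whenever Proposition \ref{gap} applies on $J$ with $H=CA^{1/2}$.

\begin{lemma}[A first controlled pair]\label{start}
Let $[t_0-N_0^{-2},t_0]\subset I$. There is $N\in[\lambda N_0,LN_0]$ such that $(J,N)$ is controlled, where $J=[t_0-\lambda^2N^{-2},t_0]$. Moreover,
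\begin{equation}\label{block}
s_M(f^\tau)\lesssim\eta\qquad\text{for }\tau\in J\text{ and }\lambda^{-2}N\le M\le2N.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_M=s_M(f^{t_0};I)$, so that $\|c^*\|^2_{\ell^2}\lesssim A$. All but $O(\eta^{-2}(A^\theta+A\log\lambda))$ values of $N$ satisfy
\[
c_N^*\le\mu_0,\qquad\sum_{\lambda^{-2}N\le M\le2N}c_M^2\le\eta^2.
\]
Choose such an $N$ in $[\lambda N_0,LN_0]$.

On $J$, split $P_{\le N}f^{t_0}=a+b$ with $b=P_{\le\lambda^{-2}N}f^{t_0}$. Then $\|a\|_{X^2}\lesssim\eta$. By \eqref{Y2}, $\sum_My_M(b)\lesssim A^{1/2}\lambda^{-1}$, so $\sup_M[b]_M$ is negligible. Lemma \ref{pert} gives a solution of
\[
v=a+b+\cD_{t_0}F(v),\qquad s_M(v-a-b)\lesssim[a]_M^3+[b]_M^3.
\]
The right side of this estimate has $\ell^2$ norm $O(\eta^3)$, so $\|v\|_Y\lesssim\eta$. Also $s_M^*(v)\lesssim c_M^*$ for all $M$, and $N\|P_{>N}f^{t_0}\|_X\lesssim c_N^*$.

Hence Proposition \ref{gap} applies with $e'=P_{\le N}e$, $\mu=\nu=C\mu_0$ and $H=CA^{1/2}$. So $(J,N)$ is controlled, and $N\|u-v\|_{L^\infty_tL^2_x}\lesssim\mu_0$. For $M$ as in \eqref{block},
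\[
s_M(f^\tau)\lesssim M\|u_M(\tau)\|_2+c_M\lesssim s_M(v)+\mu_0+c_M\lesssim\eta.\qedhere
\]
\end{proof}

\begin{lemma}[Control passes to a higher frequency]\label{step}
If $(J,N)$ is controlled, there is a point $\tau$ in the middle third of $J$ such that $(J',\lambda N)$ is controlled, where $J'=[\tau,\tau+N^{-2}]$. Moreover,
\begin{equation}\label{quiet}
y_M(g^{\tau'};[\tau',\infty))\lesssim A^2\lambda^{-1/16}
\end{equation}
for all $\tau'\in J'$ and $\lambda^{-3/4}N\le M\le\lambda^{1/4}N$.
\end{lemma}

\begin{proof}
The function
\[
G(t)=\|W_v\|_n^2+N^3\|W_{u-v}\|^2_{2n/5}+\sum_M\|f_M\|_\cY^2
\]
has integral $O(A^3)$ over $J$. By the Hardy--Littlewood maximal inequality, some $\tau$ in the middle third of $J$ satisfies
\begin{equation}\label{max}
\int_{|t-\tau|\le r}G\,dt\lesssim A^3\lambda^{-2}N^2r\qquad\text{for all }0<r\le|J|/3.
\end{equation}

We have $|F(u)|\le2W_v|u|+2W_{u-v}|u|$. Split $F(u)$ accordingly, and estimate the two parts in $L^2$ and in $L^{p(-3/2)}$, using $\|u\|_{p(1)}\lesssim A^{1/2}$. Bernstein's inequality gives
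\[
\|P_MF(u)\|_2\lesssim A^{1/2}\max(1,M/N)^{3/2}G^{1/2}.
\]
By \eqref{max}, for $0<r\le|J|/3$,
\begin{equation}\label{win}
\zeta_M(u;[\tau-r,\tau+r])\lesssim A^2\lambda^{-1}M^2r\,\max\big(N/M,(M/N)^{1/2}\big).
\end{equation}

Let $M\ge\lambda^{-3/4}N$, and use \eqref{near} with $r=\lambda^{1/8}M^{-2}\le\lambda^{13/8}N^{-2}$. For $\tau'\in J'$ and $M\le\lambda^{1/4}N$, apply \eqref{win} with radius $r+N^{-2}$. Its right side is $O(A^2\lambda^{-1/8})$, which proves \eqref{quiet}. For $\tau'=\tau$ the radius $r$ suffices, and we get \eqref{quiet} for all $\lambda^{-3/4}N\le M\le2\lambda N$.

Now let $b=P_{\le\lambda N}f^\tau$ on $J'$. For $M<\lambda^{-3/4}N$, \eqref{Y2} gives $y_M(b)\lesssim A^{1/2}M/N$. For the other $O(\log\lambda)$ frequencies, write $f^\tau=f+g^\tau$. The term $g^\tau$ has just been estimated, and $y_M(f;J')\lesssim A^{3/2}\lambda^{-1}$ by \eqref{max}. So $\sum_My_M(b)$ and $\sup_M[b]_M$ are negligible.

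Lemma \ref{pert} gives a solution of $v'=b+\cD_\tau F(v')$ on $J'$ with
\[
\|v'-b\|_{X^2}\lesssim A^{1/2}\sup_M[b]_M^2.
\]
Thus $\|v'\|_{X^2}\lesssim A^{1/2}$, while $\|v'\|_Y$ and $[v']_{\lambda N}$ are negligible. Proposition \ref{gap} applies at frequency $\lambda N$, with $\mu=H=CA^{1/2}$ and $\nu=A^{-2}$. Since $|J'|=\lambda^2(\lambda N)^{-2}$, the pair $(J',\lambda N)$ is controlled.
\end{proof}

The conclusion of Lemma \ref{step} has the same constants as its hypothesis, so the lemma can be iterated indefinitely.

\begin{lemma}[Local regularity]\label{local}
Let $[t_0-\ell,t_0]\subset I$. Suppose that each $M\ge\ell^{-1/2}$ satisfies
\[
s_M(f)\le2\eta\qquad\text{or}\qquad y_M(f;[t_0-\ell,t_0])\le\lambda^{-1}.
\]
Then on $[t_0-\ell/L,t_0]$ we have $\sup_M\zeta_M(u)\lesssim\eta^3$ and $\|u\|_{X^2}\lesssim A^{1/2}$.
\end{lemma}

\begin{proof}
Take $(J,N)$ from Lemma \ref{start}, with $\ell^{-1/2}\le N_0<2\ell^{-1/2}$. Iterating Lemma \ref{step} gives controlled pairs $(J_j,\lambda^jN)$ with $J=J_0\supset J_1\supset\cdots$. Let $\tau_*$ be their common point. Then
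\[
t_0-\tau_*\ge|J|/3-N^{-2}\ge\ell/L.
\]
The frequency ranges in \eqref{quiet} fit together, so \eqref{quiet} holds at $\tau_*$ for every $M\ge\lambda^{-3/4}N$.

On $[\tau_*,t_0]$, write
\[
f^{\tau_*}=P_{\le N}f^{\tau_*}+P_{>N}g^{\tau_*}+P_{>N}f.
\]
Each term has $X^2$ norm $O(A^{1/2})$ and satisfies $\sup_M[\,\cdot\,]_M\lesssim\eta$. For the first term this follows from \eqref{block}, together with \eqref{Y2} for $M<\lambda^{-2}N$. For the second it follows from \eqref{quiet}, and for the third from the hypothesis. Lemma \ref{pert} gives both conclusions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bound}]
Divide $I$ into $O(A\lambda^2)$ intervals on each of which
\[
\sum_M\big(y_M(f^0)^2+y_M(f^T)^2\big)\le\lambda^{-2}.
\]
Consider one of them, of length $2\ell$. Lemma \ref{local} applies at each point $t_0$ of its right half. So that half is covered by at most $L+1$ intervals on which $\|u\|_{X^2}\lesssim A^{1/2}$. The left half is treated in the same way, using the near-solution $\bar u(T-t)$. Summing over all these intervals gives the result.
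\end{proof}

\section{Preventing transfer to distant frequencies}

We prove Proposition \ref{conf}. By Proposition \ref{bound} and Lemma \ref{Ylem}, we already know that $\|u\|_Y\le L$ and $\zeta_N(u;I)\le L$ for all $N$.

\subsection{High frequencies}

Let $\ell=\lambda^{-2}N_+^{-2}$. On $[0,\ell]\cap I$, the hypothesis and \eqref{Y2} give $\sup_M[f]_M\lesssim\eta$, so Lemma \ref{pert} applies there. For $t_0\ge\ell$, Lemma \ref{local} applies. Hence there is $N_*\in[\lambda N_+,LN_+]$ such that
\begin{equation}\label{small}
\sup_M\zeta_M(u;J)\lesssim\eta^3
\end{equation}
for every interval $J\subset I$ of length at most $N_*^{-2}$. By \eqref{Y1}, \eqref{small} also holds if $\|u\|_{Y(J)}\le\lambda^{-1}$.

Starting from $t_0=0$, let $I_j=[t_j,t_{j+1}]$ be the longest subinterval of $I$ that starts at $t_j$ and is of one of these two types. All but the last have length at least $N_*^{-2}$ and satisfy $\|u\|_{Y(I_j)}\ge\lambda^{-1}$. So there are at most $L$ of them.

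Put $t_{-1}=0$. On $I_j$, write $u=a+b_j+z_j$, where
\[
a=P_{>2N_+}f,\qquad b_j=P_{\le2N_+}f+g^{t_{j-1}},\qquad z_j=\cD_{t_{j-1}}F(u).
\]
By hypothesis, $[a]_N\lesssim\eta$ on all of $I$. By \eqref{past} with $r=N_*^{-2}$, on $I_j$ we have
\[
[b_j]_N\lesssim A^{3/2}\min(1,N_*/N)^\delta.
\]
Finally, $s_M(z_j;I_j)\le2\zeta_M(u;[t_{j-1},t_{j+1}])$. By \eqref{small}, this gives both
\[
[z_j]_N\lesssim\eta^3\qquad\text{and}\qquad[z_j]_N\lesssim\sum_Md(M,N)^\delta\zeta_M(u;[t_{j-1},t_{j+1}]).
\]

Expand $F(a+b_j+z_j)$ and apply Lemma \ref{tri}. The term $F(a)$ is estimated on the whole of $I$. The other terms are estimated on each $I_j$ and then summed. In terms without $b_j$, we use the second bound on $[z_j]_N$ for one factor, and the bound $O(\eta)$ for the other two. Since $\zeta_M$ is additive in time,
\[
\zeta_N(u;I)\le C\eta^3+C\eta^2\sum_Md(M,N)^\delta\zeta_M(u;I)+L\min(1,N_+/N)^\delta.
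\]
Let $\omega_N=\eta^3+L\min(1,N_+/N)^{\delta/2}$. Then $\sum_Md(M,N)^\delta\omega_M\lesssim\omega_N$. The finite number $\Theta=\sup_N\zeta_N(u;I)/\omega_N$ therefore satisfies $\Theta\le C+C\eta^2\Theta$. So $\Theta\lesssim1$, which is the claim for $N>N_+$.

\subsection{Low frequencies}

By Lemma \ref{pert}, the equation
\[
v=P_{\le N_-/4}f+\cD_0F(v)
\]
has a solution on $I$, with $\zeta_N(v)\lesssim\eta^3$ and $\|v\|_{X^2}\lesssim A^{1/2}$. With $e'=P_{\le N_-/4}e$,
\begin{equation}\label{init}
\|u(0)-v(0)\|_2+\|e-e'\|_{L^1_tL^2_x}\lesssim A^{1/2}/N_-.
\end{equation}

Divide $I$ into consecutive intervals $I_1,\dots,I_k$, with $k=O(A)$, on which $\|v\|_Y\le\eta_1$. Only $O(\eta^{-2}A^\theta)$ frequencies have $s^*_N(v)>\mu_0$. We can therefore choose $N_1>\dots>N_k\ge N_-/L$ with
\[
s^*_{N_j}(v)\le\mu_0,\qquad N_1\le N_-/A,\qquad N_{j+1}\le\eta N_j.
\]

Apply Proposition \ref{gap} successively on $I_j$, at frequency $N_j$, with $\mu=\nu=C\mu_0$. For $j=1$ its hypotheses hold by \eqref{init}, since $A^{-1/2}\ll\mu_0$. Its conclusion on $I_j$ gives
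\[
N_{j+1}\|u-v\|_{L^\infty(I_j;L^2)}\le C\eta\mu\le\mu/3,
\]
so the hypotheses also hold on $I_{j+1}$. Thus $\|u-v\|_{L^\infty(I;L^2)}\le L/N_-$. By \eqref{Y1},
\[
\|F(u)-F(v)\|_{L^1_tL^2_x}\lesssim(\|u\|_Y+\|v\|_Y)^2\|u-v\|_{L^\infty_tL^2_x}\le L/N_-.
\]
Hence $\zeta_N(u)\le C\eta^3+LN/N_-$. This completes the proof of Proposition \ref{conf}.

\section{Failure of the spacetime bound for $q>6$}

Let $\psi\ne0$ be a Schwartz function with $\hat\psi$ supported in $1\le|\xi|\le5/4$. Put
\[
\psi_j(x)=2^{\frac{j(n-2)}2}\psi(2^jx),\qquad a_j=\varepsilon j^{-1/6},\qquad u_0=\sum_{j\ge1}a_j\psi_j.
\]
For $q>6$ we have $\|u_0\|_{\dot B^1_{2,q}}\lesssim\varepsilon$. Also $s_N^*(e^{it\Delta}u_0)\lesssim a_j$ for $N\sim2^j$. For small $\varepsilon$, Lemma \ref{pert} gives a global solution with $s_N(u-e^{it\Delta}u_0)\lesssim a_j^3$ for $N\sim2^j$.

Apply to $u(t)$ a smooth Fourier cutoff that equals $1$ on the support of $\hat\psi_j$ and is supported in $0.9\le2^{-j}|\xi|\le1.4$. By scaling and Bernstein's inequality, for $4^{-j}\le t\le2\cdot4^{-j}$,
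\[
\|u(t)\|_{p(4/3)}\ge2^{j/3}(ca_j-Ca_j^3)\gtrsim2^{j/3}a_j.
\]
These time intervals are disjoint, and the $j$-th contributes at least $c\varepsilon^6/j$ to $\int\|u(t)\|^6_{p(4/3)}dt$. So this integral diverges on every interval $[0,T]$. The proof of Theorem \ref{main} is complete.

\end{document}
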